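\documentclass[12pt,centertags]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\XX}{\X\X}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,dx}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dvh}{\operatorname{div}_H}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title[A short proof of local Lipschitz regularity]
{A short proof of local Lipschitz regularity for quasilinear equations
in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
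We give a short proof that weak solutions of quasilinear sub-elliptic equations
with Lieberman's growth conditions in the Heisenberg group have locally bounded
horizontal gradient. The horizontal gradient and a cut-off multiple of the vertical
derivative are estimated together, by a single Caccioppoli type inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Zhong \cite{Zhong} proved that solutions of $p$-Laplace type equations in the
Heisenberg group $\hh^n$ are locally Lipschitz for every $1<p<\infty$, and Mukherjee
\cite{Muk} extended this to equations with general growth. Here we prove the latter
theorem by a shorter argument.

Let $\Om\subset\hh^n$, $n\geq1$, be a domain and let $\X u=(X_1u,\dots,X_{2n}u)$ be
the horizontal gradient. We study
\begin{equation}\label{eq:eq}
 \dvh\A(\X u)=\sum_{i=1}^{2n}X_i\big(\A_i(\X u)\big)=0\quad\text{in }\Om.
\end{equation}
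The map $\A:\R^{2n}\to\R^{2n}$ is continuous, and of class $C^1$ away from the
origin. Its Jacobian matrix is symmetric, and for $z\neq0$ and $\xi\in\R^{2n}$,
\begin{equation}\label{eq:str}
 \frac{g(|z|)}{|z|}|\xi|^2\leq\inp{D\A(z)\xi}{\xi}\leq L\frac{g(|z|)}{|z|}|\xi|^2,
 \qquad |\A(z)|\leq Lg(|z|).
\end{equation}
Here $L\geq1$, $g(0)=0$, and $g$ is a positive $C^1$ function on $(0,\infty)$ with
\begin{equation}\label{eq:g}
 0<\delta\leq\frac{tg'(t)}{g(t)}\leq g_0\qquad\text{for all }t>0.
\end{equation}
These conditions are due to Lieberman \cite{Lieb}. Up to a constant factor they hold
for $\A(z)=g(|z|)z/|z|$, and $g(t)=t^{p-1}$ gives the sub-elliptic $p$-Laplacian.

The linear theory begins with H\"ormander \cite{Hor}. Capogna \cite{Cap} treated
quasilinear equations with quadratic growth, and gradient bounds for restricted ranges
of $p$ were obtained in \cite{MM,MZZ}. The method of \cite{Zhong}, which removed the
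restriction on $p$, has since been carried to other sub-Riemannian structures
\cite{CCLO,DM,CM}. Expositions can be found in \cite{Ric,CCZ}.

We write $G(t)=\int_0^tg(s)\,ds$ and $Q=2n+2$. The space $HW^{1,G}$ and the metric
balls $B_r$ are recalled in Section \ref{sec:prelim}.

\begin{Thm}\label{thm:main}
Assume \eqref{eq:str} and \eqref{eq:g}, and let $u\in HW^{1,G}(\Om)$ be a weak
solution of \eqref{eq:eq}. Then $\X u\in L^\infty_\loc(\Om,\R^{2n})$, and there is
$c=c(n,g_0,L)$ such that
\begin{equation}\label{eq:main}
 \sup_{B_{\sigma r}}G(|\X u|)\leq\frac{c}{(1-\sigma)^Q}\,
 \frac1{|B_r|}\int_{B_r}G(|\X u|)\dx
\end{equation}
for every CC-ball $B_r\subset\Om$ and every $0<\sigma<1$.
\end{Thm}

This is \cite[Theorem 1.1]{Muk}, where $\A$ is taken to be $C^1$ at the origin too
and $c$ may also depend on $\delta$.

The obstacle is the vertical derivative $Tu$, which appears when \eqref{eq:eq} is
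differentiated horizontally. The proofs in \cite{Zhong,Muk} remove it by combining
three energy estimates: one for $Tu$, one for $\X u$, and a mixed one in which the
second horizontal derivatives are weighted by powers of $|Tu|$. We keep $Tu$ instead,
and run Moser's iteration on (a regularization of)
\[
 m=\big(|\X u|^2+\eta^2|Tu|^2\big)^{1/2},
\]
where $\eta$ is a cut-off function with small gradient. When the equations for $\X u$
and $Tu$ are tested with the same function of $m$, the large terms add up to a
non-negative square, and one energy estimate suffices (Lemma \ref{lem:cacc}). The
ellipticity of the equation depends on $|\X u|$ and not on $m$, but that estimate
and Chebyshev's inequality show that the two are comparable on a set carrying half of
the relevant integral (Corollary \ref{cor:rev}).

The iteration starts directly from $\int G(|\X u|)$, so no interpolation is needed at
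the end. We also need neither the regularity theorem of \cite{Cap} nor the
regularization of \cite{Lieb}, both of which enter \cite{Muk}. Apart from basic
properties of Orlicz and Sobolev spaces, the only result we quote is the Sobolev
inequality.

Several ingredients are borrowed. From \cite{Zhong} we take the use of weights
depending on $Tu$ in the horizontal equations, the integration by parts of the
commutator term, the absorption by means of $|Tu|\leq2|\XX u|$, and the Hilbert--Haar
approximation. Energy estimates of mixed type already occur in \cite{MZZ}. Adding a
multiple of $|Tu|^2$ to $|\X u|^2$ is a familiar device in Bernstein and Li--Yau
estimates for linear sub-elliptic operators \cite{CY,BG}. Right invariant derivatives,
which we use only for qualitative regularity, were applied to the horizontal
$p$-Laplacian in \cite{Gar}.

Section \ref{sec:prelim} sets up the notation and constructs regular approximate
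solutions. Section \ref{sec:bound} contains the a priori estimate and ends with the
proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The letter $c$ stands for positive constants that depend only on $n$, $g_0$ and $L$.
Constants called $K$ may depend on other data and serve only qualitative purposes.
Both may change at each occurrence. Repeated indices $i,j,l$ of vector components are
summed from $1$ to $2n$, and suprema are essential suprema.

\subsection{The Heisenberg group}
We realize $\hh^n$ as $\R^{2n+1}$, with points $x=(x_1,\dots,x_{2n},t)$ and
$y=(y_1,\dots,y_{2n},s)$ multiplied by the rule
\[
 x\cdot y=\Big(x_1+y_1,\dots,x_{2n}+y_{2n},\
 t+s+\frac12\sum_{i=1}^n(x_iy_{n+i}-x_{n+i}y_i)\Big).
\]
Lebesgue measure is invariant under left and right translations. The left invariant
fields
\[
 X_i=\partial_{x_i}-\frac{x_{n+i}}2\partial_t,\qquad
 X_{n+i}=\partial_{x_{n+i}}+\frac{x_i}2\partial_t\quad(1\leq i\leq n),\qquad
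 T=\partial_t
\]
satisfy
\begin{equation}\label{eq:comm}
 [X_i,X_j]=\om_{ij}T,\qquad[X_i,T]=0,
\end{equation}
where $\om_{i,n+i}=-\om_{n+i,i}=1$ for $1\leq i\leq n$ and all other $\om_{ij}$
vanish. In particular $|Tv|\leq2|\XX v|$, where $\XX v=(X_iX_jv)_{i,j}$.

We write $|x|$ for the Euclidean norm and $B_r(x)$ for the balls of the
Carnot--Carath\'eodory (CC) metric. This metric is left invariant and homogeneous under
the dilations $\tau_\lambda x=(\lambda x_1,\dots,\lambda x_{2n},\lambda^2t)$, so that
$|B_r|=|B_1|r^Q$. For concentric balls $B_s\subset B_r$, smoothing a truncated distance
function gives $\zeta\in C_0^\infty(B_r)$ with $0\leq\zeta\leq1$, $\zeta=1$ on $B_s$
and $|\X\zeta|\leq2/(r-s)$. The Sobolev inequality (see \cite{CDG}) states that
\begin{equation}\label{eq:sob}
 \Big(\int|\varphi|^{2\kappa}\dx\Big)^{1/\kappa}\leq c\int|\X\varphi|^2\dx,
 \qquad\kappa=\frac Q{Q-2}\in(1,2],
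\end{equation}
for all compactly supported $\varphi$ with $\varphi,\X\varphi\in L^2$.

\subsection{Orlicz--Sobolev spaces}
Put $F(t)=g(t)/t$. By \eqref{eq:g}, $g$ is increasing, and for $t>0$ and
$\lambda\geq1$,
\begin{equation}\label{eq:gG}
\begin{gathered}
 (1+\delta)G(t)\leq tg(t)=t^2F(t)\leq(1+g_0)G(t),\\
 g(\lambda t)\leq\lambda^{g_0}g(t),\qquad G(\lambda t)\leq\lambda^{1+g_0}G(t).
\end{gathered}
\end{equation}
Thus $G$ and its conjugate are doubling. Consequently the Orlicz space $L^G$ is
reflexive, and a sequence $w_k$ is bounded, or tends to zero, in $L^G$ exactly when
the integrals $\int G(|w_k|)$ do; see \cite{RR}.

For an open set $U$, the space $HW^{1,G}(U)$ consists of the functions $u$ with
$u,\X u\in L^G(U)$, and $HW^{1,G}_0(U)$ is the closure of $C_0^\infty(U)$ in it. Both
are reflexive, and the usual chain and truncation rules hold. Group mollification
approximates $u\in HW^{1,G}(U)$ in norm on relatively compact subsets, so compactly
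supported elements belong to $HW^{1,G}_0(U)$. If $U$ is bounded, integration along the
lines $s\mapsto x\cdot(se_1)$ and Minkowski's inequality give the Poincar\'e inequality
$\|\varphi\|_{L^G}\leq K\|X_1\varphi\|_{L^G}$ on $HW^{1,G}_0(U)$.

\subsection{Sub-elliptic equations}
A function $u\in HW^{1,G}(U)$ is a \emph{weak solution} of \eqref{eq:eq} in $U$ if
$\int_U\inp{\A(\X u)}{\X\varphi}\dx=0$ for all $\varphi\in C_0^\infty(U)$. Since
$g(|\X u|)$ lies in the dual of $L^G$, the identity extends to
$\varphi\in HW^{1,G}_0(U)$.

The equation is variational. Indeed, let $f(z)=\int_0^1\inp{\A(sz)}{z}\,ds$. The
symmetry of $D\A$ gives
$\partial_{z_j}\inp{\A(sz)}{z}=\frac{d}{ds}\big(s\A_j(sz)\big)$, so $f\in C^1$ and
$\nabla f=\A$. By \eqref{eq:str}, $f$ is strictly convex and
$G(|z|)\leq\inp{\A(z)}{z}\leq L|z|g(|z|)$. Hence, by \eqref{eq:gG},
\begin{equation}\label{eq:f}
 (1+g_0)^{-1}G(|z|)\leq f(z)\leq LG(|z|).
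\end{equation}
Let $\chi$ be the standard radial mollifier on the unit ball of $\R^{2n}$. For
$0<\mu\leq1$ define
\[
 f_\mu(z)=\int f(z-\mu y)\chi(y)\,dy,\qquad\A_\mu=\nabla f_\mu.
\]

\begin{Lem}\label{lem:moll}
With $\rho=(\mu^2+|z|^2)^{1/2}$, we have $f(z)\leq f_\mu(z)\leq cG(\rho)$ and
\begin{equation}\label{eq:strmu}
 c^{-1}F(\rho)|\xi|^2\leq\inp{D\A_\mu(z)\xi}{\xi}\leq cF(\rho)|\xi|^2,\qquad
 |\A_\mu(z)|\leq c\rho F(\rho).
\end{equation}
\end{Lem}

\begin{proof}
Jensen's inequality gives $f\leq f_\mu$, and the upper bounds for $f_\mu$ and
$|\A_\mu|$ follow from $|z-\mu y|\leq2\rho$. As $2n\geq2$, the matrix $D\A$ is locally
integrable and is the weak derivative of $\A$. It therefore remains to show that
$\int F(|z-\mu y|)\chi(y)\,dy$ is comparable to $F(\rho)$.

This integral is at most $g(2\rho)\int|z-\mu y|^{-1}\chi(y)\,dy\leq cg(\rho)/\rho$, as
one sees by treating the cases $|z|\geq2\mu$ and $|z|<2\mu$ separately. For the lower
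bound, integrate only over those $y$ with $\inp yz\leq0$ and $1/2\leq|y|\leq1$, for
which $\rho/2\leq|z-\mu y|\leq2\rho$.
\end{proof}

The regularized equation
\begin{equation}\label{eq:eqmu}
 \dvh\A_\mu(\X v)=0
\end{equation}
obeys the comparison principle: if $v_1,v_2$ are weak solutions in a bounded open set
$U$ and $(v_1-v_2)_+\in HW^{1,G}_0(U)$, then $v_1\leq v_2$. To see this, test both
equations with $(v_1-v_2)_+$ and use the strict monotonicity of $\A_\mu$ and the
Poincar\'e inequality.

The next proof is the Hilbert--Haar argument of \cite{Zhong}. Measuring translations
by their Euclidean size makes it bound $Tv$ as well as $\X v$, after which ordinary
difference quotients give second derivatives.

\begin{Prop}\label{prop:reg}
Let $E\subset\R^{2n+1}$ be a Euclidean ball centred at the origin and let
$\phi\in C^\infty(\overline E)$. The functional $\int_Ef_\mu(\X v)\dx$ has a minimizer
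$v$ in $\phi+HW^{1,G}_0(E)$. It is a weak solution of \eqref{eq:eqmu}, and
\begin{equation}\label{eq:reg}
 \X v,\ Tv\in L^\infty(E),\qquad\XX v,\ \X Tv=T\X v\in L^2_\loc(E).
\end{equation}
\end{Prop}

\begin{proof}
The functional is convex, continuous and coercive, by \eqref{eq:f}, Lemma
\ref{lem:moll} and the Poincar\'e inequality. So a minimizer exists, and
\eqref{eq:eqmu} is its Euler--Lagrange equation.

Every affine function $\ell$ on $\R^{2n+1}$ solves \eqref{eq:eqmu}, because
$X_iX_j\ell=\frac12\om_{ij}T\ell$ is skew-symmetric and $D\A_\mu$ is symmetric. For
$y\in\partial E$ let
\[
 \ell^\pm_y(x)=\phi(y)+\inp{\nabla\phi(y)}{x-y}\pm K\inp{y}{y-x}.
\]
Since $2\inp y{y-x}\geq|x-y|^2$ for $x\in\overline E$, Taylor's formula gives
$\ell_y^-\leq\phi\leq\ell_y^+$ on $\overline E$ when $K$ is large. By comparison
$\ell_y^-\leq v\leq\ell_y^+$, and hence
\begin{equation}\label{eq:bdry}
 |v(x)-\phi(y)|\leq K|x-y|\qquad\text{for a.e. }x\in E\text{ and all }y\in\partial E.
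\end{equation}

For small $b\in\hh^n$ put $v_b(x)=v(b\cdot x)$. By left invariance
$\X v_b=(\X v)_b$, so $v$ and $v_b$ both solve \eqref{eq:eqmu} in
$U=E\cap(b^{-1}\cdot E)$. Note that $|b\cdot x-x|\leq K|b|$ on $\overline E$. Suppose
that $x\in U$ and $|x-x'|\leq|b|$ for some $x'\in\partial U$. One of the points $x'$
and $b\cdot x'$ lies on $\partial E$, and both $x$ and $b\cdot x$ are within distance
$K|b|$ of it. By \eqref{eq:bdry}, therefore, $|v_b-v|\leq K|b|$ a.e. near
$\partial U$, with $K$ independent of $b$. The comparison principle extends this bound
to all of $U$.

Let $b$ tend to zero along the coordinate axes. It follows that the derivatives of $v$
along the right invariant fields
$\partial_{x_i}+\frac12x_{n+i}\partial_t$, $\partial_{x_{n+i}}-\frac12x_i\partial_t$
and $\partial_t$ are bounded. These fields form a frame, so $v\in W^{1,\infty}(E)$.

Finally, subtract the equations for $v_b$ and $v$ and test with $\zeta^2(v_b-v)$, where
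$\zeta\in C_0^\infty(E)$. By \eqref{eq:strmu}, $\A_\mu$ is Lipschitz and strongly
monotone on bounded sets. Thus, for small $b$,
\[
 \int\zeta^2|(\X v)_b-\X v|^2\dx\leq K\int|\X\zeta|^2|v_b-v|^2\dx\leq K|b|^2.
\]
As before, this gives $\X v\in W^{1,2}_\loc(E)$, which completes \eqref{eq:reg}.
\end{proof}

\section{Local boundedness of the horizontal gradient}\label{sec:bound}

Fix a Euclidean ball $E$ centred at the origin and a number $R$, both depending only on
$n$, such that
\[
 B_2(0)\Subset E\Subset B_R(0).
\]
Let $v$ be a solution of \eqref{eq:eqmu} in $E$ given by Proposition \ref{prop:reg}. We
abbreviate
\[
 \rho=(\mu^2+|\X v|^2)^{1/2},\qquad F=F(\rho),\qquad A=\A_\mu(\X v),\qquad
 a=D\A_\mu(\X v).
\]
Given a CC-ball $B\subset E$ and a non-negative $\eta\in C_0^\infty(B)$, we set
\begin{equation}\label{eq:m}
 m=\big(\rho^2+\eta^2|Tv|^2\big)^{1/2},\qquad\theta=\|\X\eta\|_{L^\infty}.
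\end{equation}
By \eqref{eq:reg}, $\rho$ and $m$ are bounded, are at least $\mu$, and have horizontal
gradients in $L^2_\loc(E)$. This justifies the computations below. Integrals with no
domain indicated are over $E$.

\subsection{A Caccioppoli type inequality}
Test \eqref{eq:eqmu} with $X_l\varphi$ and with $T\varphi$, where
$\varphi\in C_0^\infty(E)$. Using \eqref{eq:comm} and integrating by parts, we obtain
\begin{align}
 \int X_lA_i\,X_i\varphi\dx&=-\int\om_{il}\,TA_i\,\varphi\dx,\label{eq:X}\\
 \int TA_i\,X_i\varphi\dx&=0,\label{eq:T}
\end{align}
where $X_lA=aX_l\X v$ and $TA=a\X Tv$. By mollification, both identities hold for all
$\varphi$ with compact support in $E$ and $\varphi,\X\varphi\in L^2$. Together they
give a differential inequality for $m$.

\begin{Lem}\label{lem:m}
Let $\psi\geq0$ be bounded and compactly supported in $E$, with $\X\psi\in L^2$. Then
\begin{multline}\label{eq:boch}
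 \frac1c\int\psi F\big(|\XX v|^2+\eta^2|\X Tv|^2\big)\dx+\int m\inp{a\X m}{\X\psi}\dx\\
 \leq c\int F\big(\rho+\theta\eta|Tv|\big)\big(|Tv||\X\psi|+\psi|\X Tv|\big)\dx.
\end{multline}
\end{Lem}

\begin{proof}
Take $\varphi=\psi X_lv$ in \eqref{eq:X} and sum over $l$. By \eqref{eq:comm},
\[
 X_i\varphi=\psi X_lX_iv+X_lv\,X_i\psi+\om_{il}\,\psi Tv,\qquad
 X_lv\,X_lX_jv=\rho X_j\rho+\om_{lj}X_lv\,Tv.
\]
Integrating the term $\om_{il}\,\psi Tv\,X_lA_i$ by parts, we find
\begin{multline}\label{eq:hor}
 \int\Big(\psi\inp{aX_l\X v}{X_l\X v}+\rho\inp{a\X\rho}{\X\psi}\Big)\dx\\
 =\int\Big(\om_{il}A_iX_l(\psi Tv)-\om_{lj}a_{ij}X_lv\,Tv\,X_i\psi
 -\om_{il}\,\psi X_lv\,TA_i\Big)\dx.
\end{multline}
By \eqref{eq:strmu}, the integrand on the right is at most
$cF\rho\,(|Tv||\X\psi|+\psi|\X Tv|)$. Next, $\varphi=\eta^2\psi Tv$ in \eqref{eq:T}
gives
\begin{equation}\label{eq:ver}
 \int\Big(\eta^2\psi\inp{a\X Tv}{\X Tv}+\eta^2Tv\inp{a\X Tv}{\X\psi}\Big)\dx
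 =-2\int\eta\psi Tv\inp{a\X Tv}{\X\eta}\dx.
\end{equation}
Add \eqref{eq:hor} and \eqref{eq:ver}, and substitute
\[
 \rho\X\rho+\eta^2Tv\,\X Tv=m\X m-\eta|Tv|^2\X\eta.
\]
The two terms that contain $\X\eta$ are bounded by
$cF\theta\eta|Tv|(|Tv||\X\psi|+\psi|\X Tv|)$. The lower bound in \eqref{eq:strmu} now
yields \eqref{eq:boch}.
\end{proof}

For $N\geq1$ we introduce the weight $H$ and the size $P$ of the second derivatives,
\[
 H=G(m)^{N-1},\qquad P=\eta|\XX v|+\eta^2|\X Tv|.
\]
Assume that $\theta\leq1$. Since $|Tv|\leq2|\XX v|$ and
$|\X m|\leq|\X\rho|+|\X(\eta Tv)|$, we have
\begin{equation}\label{eq:P}
 \eta|Tv|\leq\min\{m,2P\},\qquad m\leq\rho+2P,\qquad\eta|\X m|\leq3P.
\end{equation}
Moreover $\X H=\beta H\,\X m/m$, where $\beta=(N-1)mg(m)/G(m)$ satisfies
$0\leq\beta\leq cN$ by \eqref{eq:gG}. Hence
\begin{equation}\label{eq:H}
 \eta|\X H|\leq cNHP/m.
\end{equation}

\begin{Lem}\label{lem:cacc}
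There is $\theta_0=\theta_0(n,g_0,L)\in(0,1]$ such that, if $N\theta\leq\theta_0$, then
\begin{equation}\label{eq:cacc}
 \int FHP^2\dx\leq cN^2\int_BG(\rho)H\dx.
\end{equation}
\end{Lem}

\begin{proof}
We use $\psi=\eta^2H$ in \eqref{eq:boch}. The first integrand is at least $FHP^2/2$.
In the second, the term in which the derivative falls on $H$ is non-negative, so by
\eqref{eq:P},
\[
 m\inp{a\X m}{\X\psi}=\beta\eta^2H\inp{a\X m}{\X m}+2m\eta H\inp{a\X m}{\X\eta}
 \geq-c\theta FH(\rho+2P)P.
\]
On the right hand side of \eqref{eq:boch}, the bounds \eqref{eq:P} and \eqref{eq:H}
give $\rho+\theta\eta|Tv|\leq\rho+2\theta P$ and
\[
 |Tv||\X\psi|+\psi|\X Tv|
 \leq2\theta H\eta|Tv|+\eta|Tv|\cdot\eta|\X H|+HP\leq cNHP.
\]
Altogether, for some $c_1=c_1(n,g_0,L)\geq1$,
\[
 \int FHP^2\dx\leq c_1N\int_BFH(\rho+\theta P)P\dx.
\]
With $\theta_0=1/(2c_1)$, the term containing $\theta$ is absorbed on the left. The
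Cauchy--Schwarz inequality and $\rho^2F\leq cG(\rho)$ then give \eqref{eq:cacc}.
\end{proof}

\subsection{Two reverse type inequalities}
The first consequence of \eqref{eq:cacc} is the usual gain of integrability.

\begin{Cor}\label{cor:sob}
If $N\theta\leq\theta_0$, then
\begin{equation}\label{eq:gain}
 \Big(\int_B\eta^{2\kappa}G(\rho)^\kappa G(m)^{\kappa(N-1)}\dx\Big)^{1/\kappa}
 \leq cN^4\int_BG(\rho)G(m)^{N-1}\dx.
\end{equation}
\end{Cor}

\begin{proof}
Let $\varphi=\eta\,(G(\rho)H)^{1/2}$. By \eqref{eq:gG}, \eqref{eq:H} and $\rho\leq m$,
\[
 |\X\varphi|^2\leq cN^2G(\rho)H\Big(1+\frac{P^2}{\rho^2}\Big)
 \leq cN^2\big(G(\rho)H+FHP^2\big).
\]
Now apply \eqref{eq:sob} and \eqref{eq:cacc}.
\end{proof}

We cannot iterate \eqref{eq:gain} as it stands, because $G(\rho)$ has the power
$\kappa$ on the left and the power $1$ on the right, and $\rho$ may be much smaller
than $m$. The second consequence of \eqref{eq:cacc} allows us to exchange a power of
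$G(m)$ for the same power of $G(\rho)$.

\begin{Cor}\label{cor:rev}
If $N\theta\leq\theta_0$, then
\begin{equation}\label{eq:rev}
 \int_BG(\rho)G(m)^{N-1}\dx\leq cN^{1+g_0}\int_BG(\rho)^\kappa G(m)^{N-\kappa}\dx.
\end{equation}
\end{Cor}

\begin{proof}
Call the left hand side $I$. By \eqref{eq:gG}, \eqref{eq:P} and \eqref{eq:cacc},
\[
 \int_B\frac{m^2}{\rho^2}\,G(\rho)H\dx\leq\int_BF(\rho+2P)^2H\dx\leq c_2N^2I
\]
with $c_2=c_2(n,g_0,L)\geq1$. Let $S=\{x\in B:m^2\leq2c_2N^2\rho^2\}$. By Chebyshev's
inequality, $B\setminus S$ contributes at most $I/2$ to $I$, so
$I\leq2\int_SG(\rho)H\dx$. On $S$ we have $G(m)\leq cN^{1+g_0}G(\rho)$ by
\eqref{eq:gG}. Since $0<\kappa-1\leq1$, it follows that
$H\leq cN^{1+g_0}G(\rho)^{\kappa-1}G(m)^{N-\kappa}$ on $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
In the first two steps all balls are centred at the origin.

\medskip\noindent
\emph{Step 1: The estimate for $v$.}
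For $k=0,1,2,\dots$ let $N_k=\kappa^k$ and $r_k=1+2^{-k}$. Put $\eps=\theta_0/4$ and
choose $\eta_k\in C_0^\infty(B_{r_k})$ with
\[
 0\leq\eta_k\leq\eps^{k+1},\qquad\eta_k=\eps^{k+1}\ \text{on }B_{r_{k+1}},\qquad
 |\X\eta_k|\leq2^{k+2}\eps^{k+1}.
\]
Then $N_k|\X\eta_k|\leq(4\eps)^{k+1}\leq\theta_0$. Let $m_k$ be the function
\eqref{eq:m} formed with $\eta_k$. Since $\eta_{k+1}\leq\eta_k$, we have
$\rho\leq m_{k+1}\leq m_k$. Define
\[
 I_k=\int_{B_{r_k}}G(\rho)G(m_k)^{N_k-1}\dx.
\]
Apply \eqref{eq:rev} at level $k+1$ and then \eqref{eq:gain} at level $k$. As
$N_{k+1}-\kappa=\kappa(N_k-1)\geq0$, we get
\[
 I_{k+1}\leq cN_{k+1}^{1+g_0}\int_{B_{r_{k+1}}}G(\rho)^\kappa G(m_k)^{\kappa(N_k-1)}\dx
 \leq cN_{k+1}^{1+g_0}\,\eps^{-2\kappa(k+1)}\big(N_k^4I_k\big)^\kappa
 \leq c^{k+1}I_k^\kappa.
\]
The series $\sum_k(k+1)\kappa^{-k-1}$ converges, so $I_k^{1/N_k}\leq cI_0$ for all $k$.
But $I_k\geq\int_{B_1}G(\rho)^{N_k}\dx$ and $I_0=\int_{B_2}G(\rho)\dx$. Letting
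$k\to\infty$, we conclude that
\begin{equation}\label{eq:apriori}
 \sup_{B_1}G(|\X v|)\leq c\int_{B_2}G(\rho)\dx\leq cG(\mu)+c\int_Ef(\X v)\dx,
\end{equation}
where the last inequality comes from \eqref{eq:gG} and \eqref{eq:f}.

\medskip\noindent
\emph{Step 2: Passage to the limit.}
Let $u\in HW^{1,G}(B_R)$ be a weak solution of \eqref{eq:eq}. Choose
$\phi_k\in C^\infty(\overline E)$ converging to $u$ in $HW^{1,G}(E)$. After passing to
a subsequence, $\X\phi_k$ converges a.e. and is dominated by a function in $L^G(E)$.
Let $v_k$ be given by Proposition \ref{prop:reg} with $\mu=1/k$ and $\phi=\phi_k$.
Lemma \ref{lem:moll}, minimality and dominated convergence show that
\begin{equation}\label{eq:energy}
 \int_Ef(\X v_k)\dx\leq\int_Ef_{1/k}(\X v_k)\dx\leq\int_Ef_{1/k}(\X\phi_k)\dx
 \longrightarrow\int_Ef(\X u)\dx.
\end{equation}
Thus $v_k-\phi_k$ is bounded in $HW^{1,G}_0(E)$, and a subsequence of $v_k$ converges
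weakly to some $\tilde u\in u+HW^{1,G}_0(E)$. By lower semicontinuity and the equation
for $u$,
\[
 \int_E\Big(f(\X\tilde u)-f(\X u)-\inp{\A(\X u)}{\X\tilde u-\X u}\Big)\dx\leq0.
\]
Since $f$ is strictly convex, $\X\tilde u=\X u$. Uniform bounds are preserved under
weak convergence, so \eqref{eq:apriori}, \eqref{eq:energy} and \eqref{eq:f} give
\begin{equation}\label{eq:unit}
 \sup_{B_1}G(|\X u|)\leq c\int_{B_R}G(|\X u|)\dx.
\end{equation}

\medskip\noindent
\emph{Step 3: Scaling.}
Now let $u$, $B_r$ and $\sigma$ be as in the theorem, and put $\lambda=(1-\sigma)r/R$.
If $x\in B_{\sigma r}$, then $B_{\lambda R}(x)\subset B_r$. The function
$y\mapsto\lambda^{-1}u(x\cdot\tau_\lambda y)$ solves \eqref{eq:eq} in $B_R(0)$, and its
horizontal gradient is $(\X u)(x\cdot\tau_\lambda y)$. By \eqref{eq:unit},
\[
 \sup_{B_\lambda(x)}G(|\X u|)\leq\frac c{\lambda^Q}\int_{B_r}G(|\X u|)\dx
 \leq\frac c{(1-\sigma)^Q}\,\frac1{|B_r|}\int_{B_r}G(|\X u|)\dx.
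\]
Countably many of the balls $B_\lambda(x)$ cover $B_{\sigma r}$, which proves
\eqref{eq:main}. As $G(t)\to\infty$ when $t\to\infty$, it follows that $\X u$ is
locally bounded. \qed

\end{document}
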